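\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Proof}{\noindent\textit{Proof.}\hspace{2mm}}
\newcommand{\Remark}{\noindent\textit{Remark.}\hspace{2mm}}
\newcommand{\qeda}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\Sing}{\mathrm{Sing}_V(\Omega)}
\newcommand{\cone}{C_{\epsilon,y}}

\begin{document}

\begin{center}
{\bf\Large AN ELEMENTARY PROOF OF ANCONA'S CONE\\[3mm]
CRITERION FOR SINGULAR POTENTIALS}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider $L_V=-\Delta+V$ in a bounded Lipschitz domain, where $V\geq0$ grows
at most like the inverse square of the distance to the boundary. In his appendix
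to a paper of V\'eron and Yarur, Ancona proved that a boundary point $y$ is finely
singular for $L_V$ when $V(x)|x-y|^{2-N}$ is not integrable in a nontangential
region at $y$. His two proofs rest on the boundary Harnack principle for $L_V$. We
give a short proof from the interior Harnack inequality and basic properties of
subharmonic functions. It uses no boundary Harnack principle, not even for the
Laplacian.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$, $N\geq2$, be a bounded domain with Lipschitz boundary,
let $\delta(x)=\mathrm{dist}(x,\partial\Omega)$, and let $V$ be a measurable
function such that
\begin{equation}\label{V}
0\leq V\leq a\,\delta^{-2}\qquad\text{in }\Omega
\end{equation}
for some $a>0$. Given $y\in\partial\Omega$, we ask whether the equation
\begin{equation}\label{eq}
L_Vu:=-\Delta u+Vu=0\qquad\text{in }\Omega
\end{equation}
has a positive solution lying below the Martin kernel $K_y$ of the Laplacian. If
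it has none, $y$ is {\it finely singular} in the sense of Dynkin \cite{Dy}, and we
write $y\in\Sing$. In a smooth domain these are the points where the Poisson
kernel of $L_V$ vanishes. They are the obstruction to solving \eqref{eq} with a
measure as boundary datum, see V\'eron and Yarur \cite{VY} and Ponce and Wilmet
\cite{PW}. In answer to a question of Marcus and V\'eron, Ancona obtained the
following criterion \cite[Theorem A.1]{VY}.\smallskip

\noindent{\it Put $\cone=\{x\in\Omega:\delta(x)\geq\epsilon|x-y|\}$. The point $y$
is finely singular as soon as, for one $\epsilon\in(0,1)$,}
\begin{equation}\label{div}
\int_{\cone}\frac{V(x)}{|x-y|^{N-2}}\,dx=\infty.
\end{equation}

The proof in \cite{VY} starts from the boundary Harnack principle for $L_V$, which
is deduced, after a bi-Lipschitz map onto the hyperbolic ball, from Ancona's
theory of weakly coercive operators \cite{An87}. Fine singularity is then
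expressed through the ratio of the Green functions of $L_V$ and $-\Delta$, and
this ratio is estimated by an iteration over dyadic scales. Ancona later found a
necessary and sufficient condition \cite{An12}, which we do not treat here, and
with it the shortest derivation of the criterion that we know of
\cite[Remark 4.3]{An12}. Let $g$ be the Green function of $-\Delta$ with a fixed
pole, and let $u\leq K_y$ be a positive solution of \eqref{eq}. Then $gVu$ is
integrable, so that \eqref{div} must fail if, for some $c>0$,
\begin{equation}\label{prod}
u(z)g(z)\geq c\,|z-y|^{2-N}\qquad\text{for }z\in\cone\text{ near }y.
\end{equation}
All the difficulty is in \eqref{prod}. Ancona takes it from a two-sided estimate
for the product of the Martin kernel and the Green function of $L_V$
\cite[Lemma 3.5]{An12}, which again comes from the boundary Harnack principle for
$L_V$.\smallskip

We keep this reduction, and our contribution is a direct proof of \eqref{prod}.
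Since $V\geq0$, the function $u$ is subharmonic. A barrier for the Laplacian
therefore gives \eqref{prod} with $u(z)$ and $g(z)$ replaced by the maxima of $u$
and $g$ over a shell about $y$ of size $|z-y|$. The mean value inequality and the
interior Harnack inequality then bound each maximum by the value at $z$. The
quotient of two solutions is never estimated near $\partial\Omega$. Thus the
boundary Harnack principle disappears from the proof, together with the Green
function and the Martin kernel of $L_V$.

Both devices are classical for equations without a potential. The barrier is a
form of the cut-off argument by which Caffarelli, Fabes, Mortola and Salsa
\cite{CFMS} bound harmonic measure by the Green function. The bound for the maxima
is an estimate of Carleson's type \cite{Ca}. The idea of deducing such a bound
from subharmonicity and a crude majorant is due to Domar \cite{Do}. It is used in
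\cite{AHL}, and in one of the three steps of the proof of the boundary Harnack
inequality by De Silva and Savin \cite{DS}. We prove in full what we need.
\smallskip

Section 2 states the theorem and the textbook facts that are used. The estimate on
a shell is in Section 3, and the barrier is in Section 4.

\section{The framework and the main result}

Solutions are continuous weak solutions in $H^1_{loc}$. A function {\it vanishes}
on a part of $\partial\Omega$ if it tends to $0$ at each point of that part. We
fix $x_0\in\Omega$. The Martin kernel $K_y$ is positive and harmonic in $\Omega$,
vanishes on $\partial\Omega\setminus\{y\}$ and satisfies $K_y(x_0)=1$. No other
property of it enters the proof.

\begin{theorem}[Ancona]\label{main}
Assume that $\Omega$ is a bounded Lipschitz domain, that $V$ satisfies \eqref{V},
and that \eqref{div} holds for some $y\in\partial\Omega$ and $\epsilon\in(0,1)$.
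Then every solution $u$ of \eqref{eq} with $0\leq u\leq K_y$ is identically zero.
Equivalently, the greatest $L_V$-harmonic minorant of $K_y$ is zero, that is,
$y\in\Sing$.
\end{theorem}

Let $G$ be the Green function of $-\Delta$ in $\Omega$, and put $g=G(x_0,\cdot)$
and $\GG[F]=\int_\Omega G(\cdot,x)F(x)\,dx$. Besides the mean value inequality and
the maximum principle for subharmonic functions, we use three facts. The first two
can be found in \cite[Chapters 4 and 6]{AG}, and the third in
\cite[Section 8.8]{GT}.\smallskip

\noindent(a) {\it Green function.} The function $g$ is positive and harmonic in
$\Omega\setminus\{x_0\}$ and, by the exterior cone condition, vanishes on
$\partial\Omega$. If $F$ is bounded, then $\GG[F]$ is continuous and
$-\Delta\GG[F]=F$ in $\Omega$.\smallskip

\noindent(b) {\it Riesz decomposition.} If $v\geq0$ is superharmonic in $\Omega$
and $-\Delta v=F\in L^1_{loc}(\Omega)$, then $\GG[F]\leq v$.\smallskip

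\noindent(c) {\it Interior Harnack inequality.} There is $H=H(N,a)>1$ such that,
if $w\geq0$ solves $\Delta w=Ww$ in $B_\rho(\xi)$ with $0\leq W\leq a\rho^{-2}$,
then $\sup_{B_{\rho/2}(\xi)}w\leq H\inf_{B_{\rho/2}(\xi)}w$.\medskip

From now on $y=0$ and $B_\rho=B_\rho(0)$. After a rotation, there are
$R\in(0,|x_0|)$ and a Lipschitz function $f$ on $\R^{N-1}$, with $f(0)=0$, such
that
\[
\Omega\cap B_R=\{x\in B_R:h(x)>0\},\qquad h(x):=x_N-f(x_1,\dots,x_{N-1}).
\]
Let $\ell\geq1$ be a Lipschitz constant for $h$, and note that
$h(x+te_N)=h(x)+t$. If $x\in\Omega\cap B_{R/2}$, then $\delta(x)\leq|x|<R/2$, so
$\delta(x)$ is the distance from $x$ to $\{h=0\}$. Hence
\begin{equation}\label{h}
\delta\leq h\leq\ell\,\delta\qquad\text{in }\Omega\cap B_{R/2}.
\end{equation}
We set $r_0=R/(10\ell)$. The letter $C$ stands for positive constants that depend
only on $N$, $a$, $\ell$ and $\epsilon$.

\section{The estimate on a shell}

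Put $S_r=\{x\in\Omega:2r\leq|x|\leq3r\}$. The next lemma will be applied to $u$,
with $W=V$, and to $g$, with $W=0$.

\begin{lemma}\label{shell}
Let $w>0$ solve $\Delta w=Ww$ in $\Omega\cap B_R$, where
$0\leq W\leq a\delta^{-2}$, and assume that $w$ vanishes on
$(\partial\Omega\cap B_R)\setminus\{0\}$. If $z\in\cone$ and $r:=|z|<r_0$, then
\begin{equation}\label{carl}
\sup_{S_r}w\leq C\,w(z).
\end{equation}
\end{lemma}

\Proof {\it Step 1: a Harnack chain.} We first show that, with $k=45\ell\log H$,
\begin{equation}\label{crude}
w(x)\leq C\left(\frac r{h(x)}\right)^kw(z)\qquad\forall x\in\Omega\cap B_{4r}.
\end{equation}
An arc from $\xi$ along which $\int ds/\delta<1/5$ stays in
$B_{\delta(\xi)/4}(\xi)$. Cut an arc $\gamma\subset\Omega\cap B_{R/2}$ into such
pieces and apply (c) with $\rho=\delta(\xi)/2$. The values of $w$ at the two ends
of $\gamma$ then differ by a factor of at most $H^{1+5\int_\gamma ds/\delta}$.

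Take for $\gamma$ the segment from $x$ to $A=5\ell r\,e_N$. It lies in $B_{R/2}$,
its length is at most $9\ell r$, and for $0\leq t\leq1$
\[
h\big((1-t)x+tA\big)\geq h(x)-\ell t|x|+5\ell rt\geq h(x)+\ell rt .
\]
So $\gamma\subset\Omega$ and, by \eqref{h} and $h(x)\leq4\ell r$,
\[
\int_\gamma\frac{ds}{\delta}\leq\int_0^1\frac{9\ell^2r\,dt}{h(x)+\ell rt}
\leq9\ell\log\frac{5\ell r}{h(x)} .
\]
Thus $w(x)$ and $w(A)$ differ by a factor of at most $H(5\ell r/h(x))^k$. For
$x=z$ this factor is at most $C$, because $h(z)\geq\delta(z)\geq\epsilon r$. This
proves \eqref{crude}.\smallskip

\noindent{\it Step 2: the mean value inequality.} Extend $w$ by $0$ outside
$\Omega$. The extension is continuous and nonnegative in $B_R\setminus\{0\}$. It
is subharmonic where it is positive, hence in all of $B_R\setminus\{0\}$. Put
\[
D=\{x\in\R^N:r<|x|<4r\},\qquad d(x)=\mathrm{dist}(x,\partial D),\qquad
M=\sup_Dd^kw<\infty .
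\]
Let $\theta=(4\ell)^{-N}$, and fix $\sigma=\sigma(\theta,k)\in(0,1)$ so small that
$q:=(1-\theta)(1-\sigma)^{-k}<1$.

Let $x\in D\cap\Omega$ and $t=\sigma d(x)$. On the ball $B_t(x)\subset D$ we have
$d\geq(1-\sigma)d(x)$, and so $w\leq M(1-\sigma)^{-k}d(x)^{-k}$. The ball with
centre $x+\frac t2e_N$ and radius $t/(4\ell)$ fills the fraction $\theta$ of
$B_t(x)$. On it $h\geq t/4$, and so $w\leq C(4r/t)^kw(z)$ by \eqref{crude}.
Averaging $w$ over $B_t(x)$ gives
\[
d(x)^kw(x)\leq qM+C\,(4r/\sigma)^k\,w(z).
\]
Taking the supremum over $x$ and absorbing $qM$, we obtain $M\leq Cr^kw(z)$. Since
$d\geq r$ on $S_r$, \eqref{carl} follows.\qeda

\section{The barrier and the proof of Theorem \ref{main}}

\begin{proposition}\label{lower}
Assume \eqref{V}, and let $u$ be a positive solution of \eqref{eq} which vanishes
on $\partial\Omega\setminus\{0\}$. Then
\begin{equation}\label{key}
u(x_0)\leq C\,|z|^{N-2}\,u(z)\,g(z)\qquad\forall z\in\cone\cap B_{r_0}.
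\end{equation}
\end{proposition}

\Proof Let $r=|z|$ and $m=\sup_{S_r}u$. Choose $\eta\in C_c^\infty(B_{3r})$ with
$\eta\geq0$, $\eta=1$ on $\overline B_{2r}$ and $|\Delta\eta|\leq Cr^{-2}$. The
function
\[
\psi=\eta+\GG\big[\,|\Delta\eta|\,\big]
\]
satisfies $\psi\geq\eta$ and $-\Delta\psi=|\Delta\eta|-\Delta\eta\geq0$ in
$\Omega$. Hence $u-m\psi$ is subharmonic in $\Omega$. It is nonpositive on
$\Omega\cap\partial B_{2r}$, and its upper limit is nonpositive at each point of
$\partial\Omega\setminus\{0\}$. By the maximum principle, $u\leq m\psi$ in
$\Omega\setminus\overline B_{2r}$. As $x_0\notin B_{3r}$,
\[
u(x_0)\leq m\int_{S_r}g\,|\Delta\eta|\,dx
\leq Cr^{N-2}\,\Big(\sup_{S_r}u\Big)\Big(\sup_{S_r}g\Big).
\]
Lemma \ref{shell}, applied to $u$ and to $g$, gives \eqref{key}.\qeda

\noindent{\bf Proof of Theorem \ref{main}.} Suppose that $u\not\equiv0$. Then
$u>0$ in $\Omega$ by (c), and $u$ vanishes on $\partial\Omega\setminus\{0\}$
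because $K_y$ does. Moreover $K_y-u\geq0$ and $-\Delta(K_y-u)=Vu\geq0$. By
\eqref{key} and (b),
\begin{equation}\label{end}
u(x_0)\int_{\cone\cap B_{r_0}}\frac{V(z)}{|z|^{N-2}}\,dz
\leq C\int_\Omega g\,Vu\,dz\leq C\big(1-u(x_0)\big).
\end{equation}
On the bounded set $\cone\setminus B_{r_0}$ we have
$V(z)|z|^{2-N}\leq a\epsilon^{-2}r_0^{-N}$. The integral in \eqref{div} is
therefore finite, a contradiction.\qeda

\Remark Inequality \eqref{end} does not use \eqref{div}. If $I$ denotes the
integral on its left-hand side, it shows that the greatest $L_V$-harmonic minorant
of $K_y$ is at most $(1+I/C)^{-1}$ at $x_0$.\medskip

We end with the form of the criterion that is used in \cite[Corollary 4.6]{VY}.
Suppose that $\Omega$ is smooth, with Poisson kernel $K^\Omega$ and first
Dirichlet eigenfunction $\phi>0$. The kernel $K^\Omega_V$ is defined there as the
decreasing limit of the Poisson kernels of $-\Delta+V\chi_{\Omega_n}$ in $\Omega$,
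where the domains $\Omega_n\Subset\Omega$ increase to $\Omega$.

\begin{corollary}
Assume that $\Omega$ is smooth and that \eqref{V} holds. If $y\in\partial\Omega$
and $\int_{\cone}K^\Omega(x,y)V(x)\phi(x)\,dx=\infty$ for some $\epsilon\in(0,1)$,
then $K^\Omega_V(\cdot,y)\equiv0$.
\end{corollary}

\Proof Up to constant factors, $K^\Omega(x,y)$ is at most $\delta(x)|x-y|^{-N}$
and $\phi(x)$ is at most $\delta(x)$. Since $\delta(x)\leq|x-y|$, condition
\eqref{div} holds. By interior estimates the limit $K^\Omega_V(\cdot,y)$ solves
\eqref{eq}. It lies between $0$ and $K^\Omega(\cdot,y)=K^\Omega(x_0,y)K_y$, so it
is zero by Theorem \ref{main}.\qeda

\end{document}
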